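\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}^\theta_N}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The $N$-point motions of the erosion flow]{A direct computation of the $N$-point motions of the erosion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The erosion flow is the stochastic flow of kernels obtained by conditioning one of two stickily coupled Brownian webs on the other. Howitt and Warren showed, by approximating the coupled webs, that its $N$-point motions are sticky Brownian motions whose clusters shed one particle at a time. We give a short proof that works directly from the definition of the coupling. The main step is an estimate, obtained from It\^o's formula and martingale convergence, showing that two conditionally independent particles rarely both stray from the web. The Markov property of the coupling follows from the same computation.
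\end{abstract}

\maketitle

\section{Introduction}

Let each point $(k,n)\in{\mathbf Z}^2$ with $k+n$ even carry an arrow to one of $(k\pm1,n+1)$, the directions being chosen by independent fair coins. Following the arrows gives a system of coalescing random walks. Form a second system by reversing each arrow independently with probability $p$. Given the first system, a walk of the second moves like a particle that disobeys each arrow it meets with probability $p$. Now place several conditionally independent particles of this kind on one site. A given particle disobeys with probability $p$, while a given pair does so with probability $p^2$. So when $p$ is small, particles leave a cluster singly.

In the continuum the coalescing walks become the Brownian web, which originates in work of Arratia \cite{arratia} and of T\'oth and Werner \cite{tw}, and was given its present form by Fontes, Isopi, Newman and Ravishankar \cite{finr}. The two systems of arrows become the $\theta$-coupled webs $(\W,\W')$ of Howitt and Warren \cite{hw2}, in which each path of one web sticks to each path of the other. If $W'_{x,s}$ is the path of $\W'$ starting from $x$ at time $s$, then the erosion flow is
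\begin{equation}\label{flow}
K_{s,t}(x,A)=\PP\bigl(W'_{x,s}(t)\in A\mid\W\bigr).
\end{equation}
This is a stochastic flow of kernels in the sense of Le Jan and Raimond \cite{ljr}. Its law is determined by its $N$-point motions, the Markov processes on $\R^N$ with semigroups
\begin{equation}\label{semigroup}
P^N_t(x,A_1\times\dots\times A_N)=\E\bigl[K_{0,t}(x_1,A_1)\cdots K_{0,t}(x_N,A_N)\bigr].
\end{equation}

The main theorem of \cite{hw2} places these processes among the sticky Brownian motions of \cite{hw1}. The latter are described by a martingale problem with parameters $\theta(k:l)$, which govern the splitting of a cluster into groups of $k$ and $l$ particles. For the erosion flow,
\begin{equation}\label{rates}
\theta(1:1)=\theta,\qquad \theta(1:k)=\theta(k:1)=\theta/2,\qquad\theta(k:l)=0\qquad(k,l\ge2).
\end{equation}
The proof in \cite{hw2} uses webs that switch rapidly between coalescing and independent evolution. Two weak convergence results give a Markov property for the couplings. That property upgrades the convergence of conditional laws to $L^2$, and a further weak convergence argument then identifies the $N$-point motions. Schertzer, Sun and Swart \cite{sss} later obtained all the flows of \cite{hw1} from the Brownian web. Their proof rests on the marking of special points of the web, due to Newman, Ravishankar and Schertzer \cite{nrs}, and on the convergence of discrete quenched laws.

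Here we prove the theorem by repeating the discrete reasoning directly in the continuum. Let $D_k(t)$ be the displacement of the $k$th particle from the path of $\W$ on which it started. Then $\E|D_k(t)|$ is of order $t$, and we show that
\[
\E\bigl[|D_i(t)|\wedge|D_j(t)|\bigr]\le16\,\theta^2t^{3/2}\qquad(i\ne j).
\]
To first order in $t$, therefore, only one particle is displaced, and the generator can be read off from Tanaka's formula. To prove the estimate we condition on finitely many paths of $\W$ instead of all of them. The particles then interact only along those paths, and It\^o's formula gives a bound that does not depend on their number. No approximating dynamics, weak convergence, dual web or marking is needed.

The estimate is in the spirit of the theorem of Reiman and Williams \cite{rw}, that the pushing processes of a reflecting Brownian motion do not charge the corners of an orthant. The idea of asking whether two coupled copies of a process can leave a singular point together is found in Tsirelson \cite{tsirelson} and, for sticky Brownian motion, in Warren \cite{warren}. Other borrowed devices are credited where they appear.

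Section 2 recalls the definitions, Section 3 proves the estimate, and Section 4 deduces the theorem. The last two sections contain by-products: the Markov property in Section 5, and the case of webs with drift in Section 6.

\section{Preliminaries on coupled webs}

We regard a path as constant before its starting time. Paths $W_1,\dots,W_m$, starting from points $(a_j,t_j)$ of space-time, are coalescing Brownian motions if they are Brownian motions in a common filtration and
\begin{equation}\label{coal}
\langle W_i,W_j\rangle(t)=(t-T_{ij})^+,\qquad T_{ij}=\inf\{t\ge t_i\vee t_j:W_i(t)=W_j(t)\}.
\end{equation}
These conditions determine the joint law, by L\'evy's theorem applied between successive starting and meeting times.

The Brownian web $\W$ is the random compact set of paths with the following properties \cite{finr}. For each deterministic $(x,s)$ it almost surely contains exactly one path $W_{x,s}$ starting there. Any finitely many of these paths are coalescing Brownian motions. Finally, $\W$ is almost surely the closure of the paths starting from any given countable dense subset of $\R^2$. We write $\F_{s,t}$ for the $\sigma$-algebra generated by the $W_{x,u}(v)$ with $s\le u\le v\le t$, and put $\F_t=\F_{-\infty,t}$. All $\sigma$-algebras are completed.

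Let $\theta>0$. Two Brownian webs $\W$ and $\W'$ are \emph{$\theta$-coupled} if any paths $W$ of $\W$ and $X$ of $\W'$ with deterministic starting points are Brownian motions in the filtration $(\F_t\vee\F'_t)$ and, once both have started, satisfy
\begin{align}
d\langle X,W\rangle&=\one(X=W)\,dt,\label{bracket}\\
d|X-W|&=\sgn(X-W)\,d(X-W)+2\theta\,\one(X=W)\,dt.\label{tanaka}
\end{align}
Here $\sgn0=0$. By Tanaka's formula, \eqref{tanaka} says that the local time of $X-W$ at zero is $2\theta$ times the time spent there.

We take as given the construction of the objects that the theorem is about; see \cite[Section 3 and the opening of Section 6]{hw2}, and \cite{nrs} for another construction of the pair of webs. Thus a $\theta$-coupled pair exists, its law is unique and invariant under time shifts, and $\F_{s,\infty}\vee\F'_{s,\infty}$ is independent of $\F_s\vee\F'_s$. The kernel $K_{s,t}$ in \eqref{flow} is $\F_{s,t}$-measurable and, because the paths of a web compose,
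\begin{equation}\label{quenched}
\PP\bigl(W'_{x,r}(t)\in A\mid\sigma(\W)\vee\F'_s\bigr)=K_{s,t}\bigl(W'_{x,r}(s),A\bigr)\qquad(r\le s\le t).
\end{equation}
So $K$ is a flow of kernels and \eqref{semigroup} is a semigroup. Of the facts in this paragraph, the proof of the main theorem uses only the semigroup property, which is what it means for the $N$-point motion to be defined.

\section{A short-time estimate}

Let $(\W,\W')$ be $\theta$-coupled and fix $x\in\R$. Put $W=W_{x,0}$, $X=W'_{x,0}$ and $U=|X-W|$. By \eqref{bracket} and \eqref{tanaka}, $U$ has drift $2\theta\one(U=0)$, and $d\langle U\rangle=2\,\one(U>0)\,dt$. Hence $\E U(t)\le2\theta t$, and It\^o's formula gives $\E U(t)^3=6\int_0^t\E U(s)\,ds\le6\theta t^2$. By It\^o's formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{moment}
2\int_0^t\PP(U(s)>0)\,ds=\E U(t)^2\le\bigl(\E U(t)\;\E U(t)^3\bigr)^{1/2}\le4\theta t^{3/2}.
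\end{equation}
The aim of this section is an estimate for two particles.

\begin{proposition}\label{key}
Let $\W^1$ and $\W^2$ be conditionally independent given $\W$, with $(\W,\W^k)$ being $\theta_k$-coupled. For $x_1,x_2\in\R$ put $U_k=|W^k_{x_k,0}-W_{x_k,0}|$. Then
\[
\E\bigl[U_1(t)\wedge U_2(t)\bigr]\le16\,\theta_1\theta_2\,t^{3/2}\qquad(t\ge0).
\]
\end{proposition}

To prepare for the proof we return to $X$ and $W$. Take a dense sequence $(a_j,t_j)$ in $\R^2$ beginning with $(x,0)$, and let $W_j=W_{a_j,t_j}$, so that $W_1=W$. Fix $m$. Let $(\G_t)$ be the filtration generated by $W_1,\dots,W_m$, let $\G=\G_\infty$, and let
\[
S(t)=\{W_j(t):j\le m,\ t_j\le t\}.
\]
On an extension of the probability space, let $\tilde X$ be a copy of $X$ which, given $\G$, has the same law as $X$ and is independent of it. The next lemma says that the two copies are correlated only while they ride on the same $W_j$. Its proof combines two classical arguments, those of Dellacherie \cite{dellacherie} and of Yamada and Watanabe \cite{yw}.

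\begin{lemma}\label{copies}
The processes $W_1,\dots,W_m,X,\tilde X$ are martingales in the filtration they jointly generate, and $d\langle X,\tilde X\rangle=\one(X=\tilde X\in S)\,dt$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $(\HH_t)$ be the filtration generated by $W_1,\dots,W_m$ and $X$, and let $M(t)=\int_0^t\one(X\notin S)\,dX$. We claim that for $s\le t$ and bounded $\HH_s$-measurable $\xi$,
\begin{equation}\label{proj}
\E[\xi\mid\G]=\E[\xi\mid\G_s],\qquad\E\bigl[\xi\,(M(t)-M(s))\mid\G\bigr]=0.
\end{equation}
Suppose that $\eta$ is bounded and centred, and that for some small $c>0$ the $W_j$ remain $(\G_t)$-martingales under the probability $(1+c\eta)\PP$. They still satisfy \eqref{coal}, so their joint law is unchanged, which means that $\E[\eta\mid\G]=0$.

This applies to $\eta=\xi-\E[\xi\mid\G_s]$, since the new measure then agrees with $\PP$ on $\G_s$ and has an $\HH_s$-measurable density. That proves the first identity. For the second, \eqref{bracket} shows that the martingale $u\mapsto\xi(M(u\wedge t)-M(u\wedge s))$ is orthogonal to every $W_j$. Stop it when its modulus reaches $n$. By Girsanov's theorem we may take its terminal value as $\eta$, and then we let $n\to\infty$.

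Use tildes for the corresponding objects built from $\tilde X$, and let $\tilde\xi$ be bounded and $\tilde\HH_s$-measurable. By conditional independence and \eqref{proj}, $\E[\tilde\xi\mid\HH_\infty]=\E[\tilde\xi\mid\G_s]$. So the increment of any $(\HH_t)$-martingale over $[s,t]$ is orthogonal to $\xi\tilde\xi$. Thus $(\HH_t)$-martingales, and likewise $(\tilde\HH_t)$-martingales, are martingales in the joint filtration. Conditional independence and \eqref{proj} also give
\[
\E\bigl[\xi\tilde\xi\,(M(t)-M(s))(\tilde M(t)-\tilde M(s))\bigr]=0.
\]
Hence $\langle M,\tilde M\rangle=0$, which is the asserted formula on the set of times when neither $X$ nor $\tilde X$ lies in $S$. On the set of times $t\ge t_j$ when $X=W_j$ we have $d\langle X-W_j\rangle=0$, and so $d\langle X,\tilde X\rangle=d\langle W_j,\tilde X\rangle=\one(X=\tilde X)\,dt$. The same holds with $X$ and $\tilde X$ exchanged.
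\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $U=|X-W|$, $V=|\tilde X-W|$ and $Z=U+V$. Let $\Lambda$ be the set of times at which $UV>0$, and let $\Gamma\subseteq\Lambda$ be the subset on which also $X=\tilde X\in S$. By Lemma \ref{copies}, $d\langle U,V\rangle/dt$ equals $0$ off $\Lambda$, equals $\pm1$ on $\Lambda\setminus\Gamma$, and equals $2$ on $\Gamma$.

For $\epsilon>0$ and $u,v\ge0$ define
\[
\phi(u,v)=\frac{uv}{z+\epsilon},\qquad\text{where }z=u+v.
\]
Then $0\le\phi_u=v(v+\epsilon)/(z+\epsilon)^2\le\one(v>0)$, and
\[
\phi_{uu}=-\frac{2v(v+\epsilon)}{(z+\epsilon)^3},\qquad
\phi_{uv}=\frac{2uv+\epsilon(z+\epsilon)}{(z+\epsilon)^3}\ge0,
\]
with symmetric formulae for $\phi_v$ and $\phi_{vv}$. Apply It\^o's formula to $\phi(U,V)$. The first order terms have expectation at most $4\theta\int_0^t\PP(U>0)\,ds\le8\theta^2t^{3/2}$, by \eqref{moment}. The second order terms vanish off $\Lambda$: when $V=0$, say, we have $\phi_{uu}=0$ and $d\langle V\rangle=0$. On $\Lambda\setminus\Gamma$ their density is at most
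\[
\phi_{uu}+\phi_{vv}+\phi_{uv}=\frac{\epsilon^2-\epsilon z-2(u^2-uv+v^2)}{(z+\epsilon)^3}\le\frac{\epsilon^2-z^2/2}{(z+\epsilon)^3}.
\]
On $\Gamma$, where $u=v$, it is $\phi_{uu}+\phi_{vv}+2\phi_{uv}=2\epsilon^2/(z+\epsilon)^3$. Therefore
\begin{equation}\label{ito}
\E\,\phi(U(t),V(t))+\frac12\,\E\int_0^t\one_{\Lambda\setminus\Gamma}\frac{Z^2}{(Z+\epsilon)^3}\,ds\le8\theta^2t^{3/2}+2I(\epsilon),
\end{equation}
where
\[
I(\epsilon)=\E\int_0^t\one_\Lambda\frac{\epsilon^2}{(Z+\epsilon)^3}\,ds.
\]

We show that $I(\epsilon)\to0$ as $\epsilon\downarrow0$. Its integrand tends to zero and is at most $\one_\Lambda/Z$, so it suffices to prove that $\E\int_0^t\one_\Lambda Z^{-1}ds<\infty$. We treat the two parts of $\Lambda$ in turn. It\^o's formula gives
\[
0\le\E\,\frac{\epsilon U(t)}{U(t)+\epsilon}\le2\theta t-2\,\E\int_0^t\one(U>0)\frac{\epsilon^2}{(U+\epsilon)^3}\,ds,
\]
so $I(\epsilon)\le\theta t$. Monotone convergence in \eqref{ito} now shows that $\E\int_0^t\one_{\Lambda\setminus\Gamma}Z^{-1}ds$ is finite. On $\Gamma$ we have $Z=2|W_j-W|>0$ for some $j\le m$ whose path has started. From time $t_j\vee0$ on, $|W_j-W|$ is a Brownian motion of variance $2$ absorbed at zero, and its Green function is $G(a,y)=a\wedge y\le y$. Hence $\E\int_0^t\one_\Gamma Z^{-1}ds\le m\bigl(t+\int_0^1y^{-1}y\,dy\bigr)<\infty$, as required.

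Let $\epsilon\downarrow0$ in \eqref{ito} and use $u\wedge v\le2uv/(u+v)$. Since $U$ and $V$ are independent and identically distributed given $\G$, we obtain
\[
\int_0^\infty\E\bigl[\PP(U(t)>r\mid\G)^2\bigr]\,dr=\E\bigl[U(t)\wedge V(t)\bigr]\le16\,\theta^2t^{3/2}.
\]
The bound does not involve $m$, and $\G$ increases to $\sigma(\W)$ as $m\to\infty$. By martingale convergence and Fatou's lemma, the integral on the left obeys the same bound with $\W$ in place of $\G$. The proposition follows on applying the Cauchy--Schwarz inequality to
\[
\E\bigl[U_1(t)\wedge U_2(t)\bigr]=\int_0^\infty\E\bigl[\PP(U_1(t)>r\mid\W)\,\PP(U_2(t)>r\mid\W)\bigr]\,dr.\qedhere
\]
\end{proof}

\section{The erosion flow}

We first state the martingale problem of \cite{hw1}. Two points of $\R^N$ lie in the same \emph{cell} if their coordinates satisfy the same relations $x_i\le x_j$. Let $L_N$ consist of the continuous functions on $\R^N$ that are linear on each cell. Such functions are Lipschitz, and have one-sided derivatives $\nabla_vf(x)=\lim_{\epsilon\downarrow0}(f(x+\epsilon v)-f(x))/\epsilon$. A \emph{cluster} of $x$ is a maximal set of indices at which the coordinates of $x$ agree. Write $e_1,\dots,e_N$ for the standard basis and $e_I=\sum_{i\in I}e_i$. Given parameters $\theta(k:l)$, define
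\[
\A f(x)=\sum_{B}\ \sum_{I\subseteq B}\theta\bigl(|I|:|B\setminus I|\bigr)\,\nabla_{e_I-e_{B\setminus I}}f(x),
\]
where $B$ runs over the clusters of $x$. A continuous $\R^N$-valued process $Z$ solves the \emph{$\A$-martingale problem} if, in some filtration, $f(Z(t))-\int_0^t\A f(Z(s))\,ds$ is a martingale for every $f\in L_N$, and $d\langle Z_i,Z_j\rangle=\one(Z_i=Z_j)\,dt$ for all $i,j$.

\begin{theorem}[Howitt and Warren {\cite[Theorem 12]{hw2}}]\label{main}
For every $N\ge1$ and every starting point, the $N$-point motion of the flow \eqref{flow} solves the $\A$-martingale problem with the parameters \eqref{rates} and with $\theta(k:0)=\theta(0:k)$ for all $k$.
\end{theorem}

The common value of $\theta(k:0)$ and $\theta(0:k)$ does not affect $\A$, as the next lemma shows. If it is taken to be $0$ for $k\le1$ and $-k\theta/2$ for $k\ge2$, then the consistency relation $\theta(k:l)=\theta(k+1:l)+\theta(k:l+1)$ holds. By \cite[Theorem 2.1]{hw1} the solution is then unique in law, so the theorem determines the flow. We do not use this uniqueness.

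Set $\Delta_kf=\nabla_{e_k}f+\nabla_{-e_k}f$.

\begin{lemma}\label{operator}
For the parameters of Theorem \ref{main}, $\A f=\theta\sum_{k=1}^N\Delta_kf$.
\end{lemma}

\begin{proof}
Let $B$ be a cluster of $x$, let $k\in B$ and let $w=\pm e_k$. For small $a\ge0$ and small real $b$, the points $x+aw+be_B$ lie in the closure of a single cell. So at $x$,
\begin{equation}\label{linear}
\nabla_{aw+be_B}f=a\nabla_wf+b\nabla_{e_B}f\qquad(a\ge0,\ b\in\R).
\end{equation}
In particular the terms $I=\emptyset$ and $I=B$ in $\A f$ cancel, and $\Delta_kf=0$ if $B=\{k\}$. If $|B|\ge2$, put $v_k=2e_k-e_B$. The remaining terms belonging to $B$ add up to $\frac\theta2\sum_{k\in B}(\nabla_{v_k}f+\nabla_{-v_k}f)$; when $|B|=2$ each vector occurs twice in this sum, matching $\theta(1:1)=\theta$. By \eqref{linear}, $\nabla_{v_k}f+\nabla_{-v_k}f=2\Delta_kf$.
\end{proof}

It costs nothing to give each particle its own parameter. Let $\W^1,\dots,\W^N$ be conditionally independent given $\W$, with $(\W,\W^k)$ being $\theta_k$-coupled. For $x\in\R^N$ put
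\[
X_k=W^k_{x_k,0},\qquad Y_k=W_{x_k,0},\qquad D_k=X_k-Y_k,
\]
and let $P_tf(x)=\E f(X_1(t),\dots,X_N(t))$. When every $\theta_k$ equals $\theta$, conditional independence shows that $P_t$ is the semigroup $P^N_t$ of \eqref{semigroup}.

\begin{lemma}\label{generator}
Suppose either that $f\in L_N$ and $g=\sum_k\theta_k\Delta_kf$, or that $f(x)=x_ix_j$ and $g(x)=\one(x_i=x_j)$. Then $(P_tf-f)/t$ is bounded, uniformly in $0<t\le1$, and converges pointwise to $g$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $f\in L_N$ have Lipschitz constant $C$ for the $\ell^1$ norm. For $y,d\in\R^N$,
\[
\Bigl|f(y+d)-f(y)-\sum_k\bigl(f(y+d_ke_k)-f(y)\bigr)\Bigr|\le2C\sum_{i<j}|d_i|\wedge|d_j|.
\]
Indeed, if $|d_n|$ is largest, then $f(y+d)-f(y+d_ne_n)$ and the sum over $k\ne n$ are each at most $C\sum_{k\ne n}|d_k|$ in modulus. We take $y=Y(t)$ and $d=D(t)$. The martingale $Y$ stays in the closure of the cell of $x$, where $f$ is linear, so $\E f(Y(t))=f(x)$. Proposition \ref{key} therefore gives, uniformly in $x$,
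\begin{equation}\label{single}
P_tf(x)-f(x)=\sum_k\Bigl(\E f\bigl(Y(t)+D_k(t)e_k\bigr)-f(x)\Bigr)+O(t^{3/2}).
\end{equation}

To compute the $k$th term we write $f$ in a form used in \cite[Lemma 13]{hw2}. List the indices other than $k$ so that $x_{i_1}\le\dots\le x_{i_{N-1}}$, and let $R=\{y:y_{i_1}\le\dots\le y_{i_{N-1}}\}$. The hyperplanes $y_k=y_i$ cut $R$ into $N$ consecutive pieces, on each of which $f$ is linear. By continuity, the linear forms on the two sides of $y_k=y_i$ differ by a multiple of $y_k-y_i$. Hence
\[
f(y)=\ell(y)+\sum_{i\ne k}c_i|y_k-y_i|\qquad(y\in R),
\]
where $\ell$ is linear, and $\ell$ and the $c_i$ depend on $x$ only through the chosen ordering. In particular $\Delta_kf(x)=2\sum_{i\ne k}c_i\one(x_i=x_k)$. The process $Y+D_ke_k$ stays in $R$ and has $k$th coordinate $X_k$. So by \eqref{tanaka} the $k$th term of \eqref{single} equals
\[
2\theta_k\sum_{i\ne k}c_i\int_0^t\PP\bigl(X_k(s)=Y_i(s)\bigr)\,ds.
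\]
Each integral is at most $t$. If $x_i\ne x_k$ it is $o(t)$, by continuity of the paths. If $x_i=x_k$, then $Y_i=Y_k$ and it is $t-O(t^{3/2})$, by \eqref{moment}. This settles the first case.

If $f(x)=x_ix_j$, then $P_tf(x)-f(x)=\E[(X_i(t)-x_i)(X_j(t)-x_j)]$, which is at most $t$ in modulus. By \eqref{moment}, replacing $X$ by $Y$ changes this expectation by at most $\sqrt t\,(\|D_i(t)\|_2+\|D_j(t)\|_2)=O(t^{5/4})$. It then becomes $\E(t-T)^+$, where $T$ is the meeting time of $Y_i$ and $Y_j$, and this is $t\,\one(x_i=x_j)+o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take every $\theta_k$ equal to $\theta$, and let $f,g$ be as in Lemma \ref{generator}. By the semigroup property,
\[
\frac1h\int_t^{t+h}P_sf\,ds-\frac1h\int_0^hP_sf\,ds=\int_0^tP_s\Bigl(\frac{P_hf-f}{h}\Bigr)ds.
\]
The function $s\mapsto P_sf(x)=\E f(X(s))$ is continuous, because the $X_k$ are Brownian motions. Letting $h\downarrow0$, with bounded convergence on the right, we get
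\begin{equation}\label{dynkin}
P_tf-f=\int_0^tP_sg\,ds.
\end{equation}
Let $Z$ be the $N$-point motion. Its coordinates are Brownian motions, so we may take it to be continuous. By \eqref{dynkin} and the Markov property, $f(Z(t))-\int_0^tg(Z(s))\,ds$ is a martingale. For $f\in L_N$ we have $g=\A f$, by Lemma \ref{operator}, and the choice $f(x)=x_ix_j$ gives the brackets.
\end{proof}

\section{The Markov property}

In \cite{hw2} the following result is a step towards Theorem \ref{main}. Here it comes out of the case $N=2$ of the computation just made.

\begin{theorem}[Howitt and Warren {\cite[Theorem 9]{hw2}}]
The webs $\W^1$ and $\W^2$ of Proposition \ref{key} are $(\theta_1+\theta_2)$-coupled.
\end{theorem}

\begin{proof}
Let ${\mathcal T}_s=\F_s\vee\F^1_s\vee\F^2_s$. If $\xi_k$ is bounded and $\F_s\vee\F^k_s$-measurable, then $\E[\xi_k\mid\W]$ is $\F_s$-measurable, by the independence recalled in Section 2. By conditional independence the same is true of $\E[\xi_1\xi_2\mid\W]$. So ${\mathcal T}_s$ is independent of $\F_{s,\infty}$.

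Let $X_k$ be a path of $\W^k$ from a deterministic point, and let $K^k$ be the flow built from $(\W,\W^k)$. Suppose that both paths have started by time $s$, and let $t\ge s$. By \eqref{quenched} and conditional independence, the law of $(X_1(t),X_2(t))$ given $\sigma(\W)\vee{\mathcal T}_s$ is
\[
K^1_{s,t}(X_1(s),\cdot)\otimes K^2_{s,t}(X_2(s),\cdot).
\]
The pair $(K^1_{s,t},K^2_{s,t})$ is independent of ${\mathcal T}_s$, and is obtained from $(K^1_{0,t-s},K^2_{0,t-s})$ by shifting $\W$ in time. Hence $(X_1,X_2)$ is Markov in the filtration $({\mathcal T}_s)$, with the transition kernels $P_t$ of Lemma \ref{generator}. Since the starting points were arbitrary, every such path is a $({\mathcal T}_s)$-Brownian motion, and $P_t$ is a semigroup. So \eqref{dynkin} holds as before. Taking $f(x)=x_1x_2$ gives \eqref{bracket}. Taking $f(x)=|x_1-x_2|$, for which $g(x)=2(\theta_1+\theta_2)\one(x_1=x_2)$, gives \eqref{tanaka} with parameter $\theta_1+\theta_2$.
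\end{proof}

\section{Generalisations}

Section 7 of \cite{hw2} introduces coupled webs with different drifts, and conjectures the $N$-point motions of the resulting flow. Asymmetric erosion flows are covered by the construction in \cite{sss}; we note that the present method also applies to them. After a shear of space-time we may suppose that $\W$ has no drift and that $\W'$ has drift $\beta$, where $|\beta|\le2\theta$. The coupling is still defined by \eqref{bracket} and \eqref{tanaka}, and the flow by \eqref{flow}. Put $a_\pm=\theta\pm\beta/2$.

\begin{proposition}
The $N$-point motion of this flow solves the $\A$-martingale problem with $\theta(1:1)=\theta$, $\theta(1:0)=-\theta(0:1)=\beta/2$ and, for $k,l\ge2$,
\begin{gather*}
\theta(1:l)=a_+/2,\qquad\theta(k:1)=a_-/2,\qquad\theta(k:l)=0,\\
\theta(0:l)=-la_+/2,\qquad\theta(k:0)=-ka_-/2.
\end{gather*}
\end{proposition}

\begin{proof}
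We list the changes, taking $t\le1$ in the estimates. The drift of $U$ is still at most $2\theta$. So $\E U(t)\le2\theta t$ and $\E U(t)^3\le6\int_0^t\E[U+\theta U^2]\,ds=O(t^2)$, whence $\E U(t)^2=O(t^{3/2})$. The left side of \eqref{moment} is the variance of $X(t)-W(t)$, so it too is $O(t^{3/2})$. Lemma \ref{copies} holds with $X(t)-\beta t$ and $\tilde X(t)-\beta t$ as the martingales and integrators. The proof of Proposition \ref{key} used only the upper bound $2\theta$ on the drifts of $U$ and $V$, so it gives a bound $O(t^{3/2})$, and \eqref{single} stands.

By \eqref{tanaka}, the $k$th term of \eqref{single}, divided by $t$, now converges boundedly to
\[
\beta\ell(e_k)+\sum_{i\ne k}c_i\bigl(\beta\sgn(x_k-x_i)+2\theta\one(x_k=x_i)\bigr)=a_+\nabla_{e_k}f(x)+a_-\nabla_{-e_k}f(x).
\]
Sum this over a cluster $B$, using \eqref{linear}. The result is $\beta\nabla_{e_B}f$ if $|B|=1$, and otherwise
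\[
\frac12\sum_{k\in B}\bigl(a_+\nabla_{v_k}f+a_-\nabla_{-v_k}f\bigr)+\frac{|B|\beta}{2}\nabla_{e_B}f.
\]
In both cases it is the contribution of $B$ to $\A f$. For $f(x)=x_ix_j$, the quotient $(P_tf-f)/t$ gains the term $\beta(x_i+x_j)$. This does not depend on $t$, so \eqref{dynkin} holds with it added to $g$. Since each coordinate has drift $\beta$, the brackets are as before.
\end{proof}

\end{document}
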